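\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\lc}{\mathrm{lc}}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Property}[Theorem]{Property}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Classification of the discriminants of plane curve singularities
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S05; Secondary 14H20.
Key words and phrases: polar curve, discriminant, Cerf diagram, equisingularity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The equisingularity type of the discriminant of a map $(x,f(x,y))$ is not determined by that of $f$, and it has been described only for special families. We find all the types that occur, for every reduced plane curve. Two inequalities characterize the pairs formed by a polar curve and its discriminant, and a third one characterizes the general direction. We also give a closed formula for the discriminant of the general member of any equisingularity class.
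\end{abstract}

\section{Introduction}

\noindent In \cite{GG2} Garc\'{\i}a Barroso and Gwo\'zdziewicz refined the decompositions of polar curves due to Merle \cite{Me} and Casas-Alvero \cite{C2}. By following Newton-Puiseux roots through pseudo-balls, they found the equisingularity type of one factor of each higher order polar of a branch. The type of the other factor, which for the first polar is the whole curve, varies in an equisingularity class \cite{Ph}. Decomposition theorems tell us what the polars of a class have in common. They do not tell us which polars occur, a problem recorded as open in \cite{HHI}.

\medskip

\noindent We solve this problem for the first polar together with its image. Let $f\in\bC[[x,y]]$ with $1<\ord f(0,y)=n<\infty$. Let $\gamma_1,\dots,\gamma_{n-1}$ be the Newton-Puiseux roots of the polar $f_y$. The {\em discriminant}, or {\em Cerf diagram}, of the map $(u,v)=(x,f)$ is
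\[
D(u,v)=\prod_{j=1}^{n-1}\bigl(v-\delta_j(u)\bigr),\qquad \delta_j(x)=f(x,\gamma_j(x)).
\]
Every finite map germ of the plane of corank one has the form $(x,f)$ in suitable coordinates.

\medskip

\noindent The Newton polygon of $D$ is Teissier's jacobian Newton polygon \cite{Te}. It was computed in \cite{Me,Eg}, and the polygons coming from branches were characterized in \cite{GG1}. Much less is known about $D$ itself. Its non-degeneracy was studied in \cite{GGL}. Its equisingularity type was found in \cite{GH}, from analytic normal forms, for branches of multiplicity at most four and for branches whose Milnor and Tjurina numbers differ by at most two. In the real setting, \cite{BGPS} compares the contact trees of the polar and of the discriminant under a hypothesis that excludes cancellations between critical values.

\medskip

\noindent Our main result, Theorem \ref{main}, says that the relations between the polar and the discriminant are exactly two inequalities at each pseudo-ball where the $\gamma_j$ separate. The first bounds the contacts of the $\delta_j$ from below. The second bounds the number of $\delta_j$ that stay together beyond this bound. Whenever they hold, we construct a series $f$ whose polar has the prescribed type and whose discriminant is {\em equal} to the prescribed curve. We deduce:
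\begin{itemize}
\item all the polars and discriminants of any equisingularity class of reduced curves (Theorem \ref{class});
\item that being a discriminant is a topological property of a curve, so that there are no analytic restrictions (Corollary \ref{top});
\item all the polars and Cerf diagrams with respect to a general linear form (Theorem \ref{direction});
\item the type of the discriminant of the general member of any class (Theorem \ref{generic}). This is the counterpart for discriminants of Casas-Alvero's theorem on the polars of general curves \cite{C1,HHI}.
\end{itemize}

\noindent The necessity of the inequalities comes from the method of Kuo and Lu \cite{KL}, in the form used in \cite{GG2}. The lower bound is the exponent computed in \cite{BGPS}. For the converse we glue complex polynomials provided by a theorem of Thom \cite{Th}. Over an algebraically closed valued field, maps of trees were realized by polynomials in \cite[\S 3.14]{ABBR}, following \cite{DM}. This does not produce plane curves, because the coefficients involve fractional powers of $x$. Our construction commutes with the conjugation of Puiseux series and prescribes the critical values exactly.

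\medskip

\noindent Theorem \ref{main} applies to any two consecutive higher order polars, but we do not classify the higher order polars of the members of a fixed class. We do not treat maps of corank two either. For those the homogeneous case is already the Hurwitz existence problem for rational functions.

\section{Systems of Puiseux series}

\noindent We use the language of \cite{GG2}. The {\em contact} of two Puiseux series is $O(\phi,\psi)=\ord(\phi-\psi)$. Let $\phi$ have positive order and let $h>0$ be rational. The set $B=\{\psi: O(\phi,\psi)\geq h\}$ is a {\em pseudo-ball of height} $h$. Its elements are written
\[
\psi=\lambda_B+(\lc_B\psi)\,x^h+\cdots,
\]
where all the exponents of $\lambda_B$ are less than $h$. Dots always stand for terms of higher order.

\medskip

\noindent Let $\sigma$ be the automorphism given by $x^r\mapsto \exp(2\pi\sqrt{-1}\,r)\,x^r$. A Puiseux series lies in $\bC((x^{1/e}))$ if and only if it is fixed by $\sigma^e$. The least such $e$ is its {\em index}. Two curves not containing $x=0$ have the same {\em type} if there is a bijection between their sets of Newton-Puiseux roots that commutes with $\sigma$ and preserves contacts and multiplicities. This is the classical description of the equisingularity type of a curve together with the axis $x=0$ (see \cite[Chapter 4]{Wa}).

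\medskip

\noindent A {\em system} consists of a finite nonempty set $J$, a permutation of $J$, also denoted $\sigma$, and Puiseux series $\gamma_j,\delta_j$ $(j\in J)$ of positive order, possibly zero, such that
\[
\sigma\gamma_j=\gamma_{\sigma j},\qquad \sigma\delta_j=\delta_{\sigma j},\qquad
\gamma_i=\gamma_j\ \Rightarrow\ \delta_i=\delta_j .
\]
The roots of $f_y$ and the values of $f$ at them form {\em the system of} $f$. We say that $f$ {\em realizes} a given system if the roots of $f_y$, repeated according to multiplicity, can be labelled $\tilde\gamma_j$ $(j\in J)$ so that
\[
\sigma\tilde\gamma_j=\tilde\gamma_{\sigma j},\qquad
O(\tilde\gamma_i,\tilde\gamma_j)=O(\gamma_i,\gamma_j),\qquad
f(x,\tilde\gamma_j)=\delta_j .
\]

\noindent Fix a system. For a pseudo-ball $B$ of height $h$ put
\[
J_B=\{j:\gamma_j\in B\},\qquad d(B)=|J_B|+1,\qquad
q(B)=h+\sum_{j\in J}\min\{h,O(\gamma_j,\lambda_B)\}.
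\]
If $B^s$ denotes the pseudo-ball of height $s\leq h$ containing $B$, then
\begin{equation}\label{int}
q(B)=\int_0^h d(B^s)\,ds .
\end{equation}
In particular $q$ increases strictly when the pseudo-ball shrinks.

\medskip

\noindent The nonempty sets $J_B$ are called {\em packets}. The values $\lc_B\gamma_j$ divide $J_B$ into the {\em blocks} of $B$, which are again packets. We call $B$ a {\em node} if it has at least two blocks. For a packet $I$, either all the $\gamma_j$ with $j\in I$ are equal, or $I=J_B$ for a unique node $B$. We put
\[
d_I=|I|+1,\qquad e(I)=\min\{e\geq1:\sigma^eI=I\},\qquad
\ell(I)=\sum_{j\notin I}O(\gamma_i,\gamma_j),
\]
where $i\in I$ is arbitrary. For every block $I$ of $B$ we have
\begin{equation}\label{ell}
q(B)=\ell(J_B)+d(B)h=\ell(I)+d_Ih .
\end{equation}

\noindent To a pseudo-ball $B$ of height $h$ with $J_B\neq\emptyset$ we attach
\begin{equation}\label{data}
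e=e(J_B),\qquad \tau=\sigma^e,\qquad \zeta=\exp(2\pi\sqrt{-1}\,eh),\qquad N=\hbox{the order of }\zeta .
\end{equation}

\begin{Property}\label{sym}
With this notation:
\begin{enumerate}
\item The index of $\lambda_B$ is $e$, and $\lc_B(\tau\psi)=\zeta\,\lc_B\psi$ for $\psi\in B$.
\item A block $I$ with nonzero leading coefficient has a $\tau$-orbit of length $N$, and $e(I)=eN$. A block with leading coefficient zero is fixed by $\tau$, and $e(I)=e$.
\item For every packet $I$ the number $e(I)\ell(I)$ is an integer. Consequently $\tau x^{q(B)}=\zeta^{d(B)}x^{q(B)}$.
\end{enumerate}
\end{Property}

\begin{proof}
Pseudo-balls of the same height are equal or disjoint. Hence the conditions $\sigma^sJ_B=J_B$, $\sigma^sB=B$ and $\sigma^s\lambda_B=\lambda_B$ are equivalent, and they hold if $\sigma^s$ fixes a block. This gives 1 and 2.

We prove 3 by descending from the packet $J$, for which $\ell(J)=0$. Suppose that $e\,\ell(J_B)\in\bZ$ and let $I$ be a block of $B$. By (\ref{ell}), $\ell(I)=\ell(J_B)+|J_B\setminus I|\,h$. By 2, either $e(I)=eN$ or $N$ divides $|J_B\setminus I|$. In both cases $e(I)\ell(I)\in\bZ$. The last assertion follows from (\ref{ell}).
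\end{proof}

\noindent We call a system {\em admissible} if every node $B$ satisfies the following two conditions.
\begin{itemize}
\item[(A)] $O(\delta_i,\delta_j)\geq q(B)$ for all $i,j\in J_B$.
\item[(B)] For a block $I$ of $B$, let $\kappa_I$ be the coefficient of $x^{q(B)}$ in $\delta_j$, $j\in I$. Then
\[
\sum_{I\,:\,\kappa_I=\kappa}d_I\ \leq\ d(B)\qquad\hbox{for every }\kappa\in\bC .
\]
\end{itemize}
If (A) holds at all the nodes, then $\kappa_I$ does not depend on $j\in I$. Indeed, either the $\delta_j$ with $j\in I$ are equal, or $I=J_{B'}$ for a node $B'$ with $q(B')>q(B)$.

\section{Newton-Puiseux roots of the discriminant}

\noindent In this section we consider the system of a series $f$ with roots $\alpha_1,\dots,\alpha_n$. As in \cite{GG2} we put $F_B(z)=\prod_{\alpha_i\in B}(z-\lc_B\alpha_i)$. The next statement is a form of the Kuo-Lu lemma.

\begin{Lemma}\label{KL}
For every pseudo-ball $B$ there is a polynomial $G_B$ of degree $d(B)$, with critical points $\lc_B\gamma_j$ $(j\in J_B)$ counted with multiplicity, such that
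\begin{equation}\label{exp}
f(x,\psi)=f(x,\lambda_B)+G_B(\lc_B\psi)\,x^{q(B)}+\cdots\qquad\hbox{for }\psi\in B .
\end{equation}
If $\ord f(x,\psi)\geq q(B)$ for some $\psi\in B$, then $B$ contains exactly $d(B)$ roots of $f$, and $F_B'$ is proportional to $G_B'$. Otherwise $B$ contains no root of $f$.
\end{Lemma}

\begin{proof}
Let $h$ be the height of $B$. The factorization $f_y=\hbox{unit}\cdot\prod(y-\gamma_j)$ gives
\[
\frac{\partial}{\partial z}f(x,\lambda_B+zx^h)=C\prod_{j\in J_B}(z-\lc_B\gamma_j)\,x^{q(B)}+\cdots,\qquad C\neq0 .
\]
Integrating in $z$ we get (\ref{exp}). The factorization of $f$ shows that the coefficient of the lowest power of $x$ in $f(x,\lambda_B+zx^h)$ is proportional to $F_B(z)$. This coefficient is $G_B(z)$ plus a constant if $\ord f(x,\lambda_B)\geq q(B)$, and it is a constant otherwise. By (\ref{exp}), any $\psi\in B$ may replace $\lambda_B$ in this inequality.
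\end{proof}

\begin{Corollary}\label{nec}
The system of $f$ is admissible.
\end{Corollary}

\begin{proof}
Taking $\psi=\gamma_j$ in (\ref{exp}) we get (A). The blocks with $\kappa_I=\kappa$ correspond to distinct points, of multiplicities $d_I$, in one fibre of $G_B$. This gives (B).
\end{proof}

\section{Critical values of special polynomials}

\noindent We use the following theorem of Thom \cite{Th} (see also \cite{EKS}).

\begin{Theorem}\label{thom}
Let a partition of $m\geq1$ be attached to each of finitely many complex numbers $\theta$. Suppose that the sum of the numbers $k-1$, over all the parts $k$ of all the partitions, equals $m-1$. Then there is a complex polynomial $H$ of degree $m$ such that, for each $\theta$, the multiplicities of the roots of $H-\theta$ form the partition attached to $\theta$.
\end{Theorem}

\noindent We show that imposing a rotational symmetry creates no new obstruction.

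\begin{Lemma}\label{eqthom}
Let $\zeta$ be a root of unity of order $N$. Let $\tau$ permute a finite nonempty set of indices $I$, with all orbits of length $N$ except for at most one fixed index. Take integers $d_I=d_{\tau I}\geq2$ and put $d=1+\sum_I(d_I-1)$. Let $\kappa_I$ be complex numbers such that
\[
\kappa_{\tau I}=\zeta^d\kappa_I\qquad\hbox{and}\qquad\sum_{I\,:\,\kappa_I=\kappa}d_I\leq d\quad\hbox{for all }\kappa .
\]
Then for every $c\neq0$ there are a polynomial $F=cz^d+(\hbox{terms of degree}\leq d-2)$ and distinct points $z_I$ such that $F(\zeta z)=\zeta^dF(z)$, $z_{\tau I}=\zeta z_I$, and $F-\kappa_I$ has a root of multiplicity $d_I$ at $z_I$.
\end{Lemma}

\begin{proof}
The leading coefficient can be adjusted at the end by rescaling $z$. If $N=1$, complete each family $(d_I)_{\kappa_I=\kappa}$ to a partition of $d$ by parts equal to $1$, apply Theorem \ref{thom} and translate $z$.

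Let $N>1$. Put $a=d_{I_0}$ if there is a fixed index $I_0$, and $a=1$ otherwise. In what follows, sums run over representatives of the orbits of length $N$. We have $d=a+Ns$ with $s=\sum(d_I-1)$. Put $g=\gcd(N,d)=\gcd(N,a)$ and $N'=N/g$, so that $\zeta^d$ has order $N'$.

We may assume that $\kappa_{I_0}=0$ when $I_0$ exists. This is automatic if $N'>1$, and if $N'=1$ we subtract $\kappa_{I_0}$ from all the $\kappa_I$. The integer
\[
r=s-\sum_{\kappa_I=0}d_I
\]
is nonnegative. Indeed, the hypothesis for $\kappa=0$ reads $Nr\geq0$ if $I_0$ exists and $Nr\geq-1$ if it does not.

We now define partitions of $d/g$. To $\theta=0$ we attach one part $a/g$, one part $N'd_I$ for each orbit with $\kappa_I=0$, and $r$ parts $N'$. To $\theta\neq0$ we attach one part $d_I$ for each orbit with $\kappa_I^{N'}=\theta$, and we complete by parts equal to $1$. This is possible: if $\kappa^{N'}=\theta$, then each of these orbits contains exactly $g$ indices with $\kappa_I=\kappa$, so the parts $d_I$ add up to at most $d/g$.

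The contribution of $\theta=0$ to the sum in Theorem \ref{thom} is
\[
\frac dg-1-r-\sum_{\kappa_I=0}1=\frac dg-1-s+\sum_{\kappa_I=0}(d_I-1).
\]
The other values contribute $\sum_{\kappa_I\neq0}(d_I-1)$. The total is $d/g-1$, so there is a polynomial $H$ with these partitions. After a translation,
\[
H(w)=w^{a/g}Q(w)^{N'},\qquad Q(0)\neq0 .
\]
Put $F(z)=z^aQ(z^N)$. Then $F(z)^{N'}=H(z^N)$, $\deg F=d$ and $F(\zeta z)=\zeta^dF(z)$. In particular $F$ has no term of degree $d-1$.

The part attached to the orbit of $I$ corresponds to a point $w_I\neq0$. When $z$ runs over the $N$th roots of $w_I$, the value $F(z)$ runs over all the $N'$th roots of $\kappa_I^{N'}$. Choose such a root $z_I$ with $F(z_I)=\kappa_I$, and put $z_{\tau^kI}=\zeta^kz_I$ and $z_{I_0}=0$. The identity $F^{N'}=H(z^N)$ gives the required multiplicities.
\end{proof}

\noindent A polynomial can be deformed independently at its critical points. We need the uniqueness in the next lemma as well as the existence.

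\begin{Lemma}\label{glue}
Let $F\in\bC[z]$ have degree $d$ and distinct critical points $z_I$. Write $F(z_I+w)=\kappa_I+c_Iw^{d_I}+\cdots$ with $c_I\neq0$. Let $Q_I\in\bC[[t]][w]$ satisfy $Q_I\equiv\kappa_I+c_Iw^{d_I}\pmod t$. Then there are unique $G\in\bC[[t]][z]$ and $\phi_I\in\bC[[t,w]]$ such that
\[
G\equiv F\pmod t,\quad \deg(G-F)\leq d-2,\quad \phi_I(0,w)=z_I+w+\cdots,\quad G(\phi_I)=Q_I .
\]
\end{Lemma}

\begin{proof}
Extracting a $d_I$th root we find a unique series $\phi_I^0=z_I+w+\cdots$ with $F(\phi_I^0)=\kappa_I+c_Iw^{d_I}$. For $k\geq1$ let $g(z)$ and $\psi_I(w)$ be the coefficients of $t^k$ in $G$ and $\phi_I$. The coefficient of $t^k$ in the equation $G(\phi_I)=Q_I$ has the form
\[
g(\phi_I^0)+F'(\phi_I^0)\,\psi_I=\rho_I,
\]
where $\rho_I\in\bC[[w]]$ depends only on $Q_I$ and on earlier coefficients. Since $F'(\phi_I^0)$ has order $d_I-1$, these equations are solvable exactly when $g$ has a prescribed class modulo each $(z-z_I)^{d_I-1}$. As $\sum(d_I-1)=d-1$, there is exactly one such $g$ of degree at most $d-2$. It determines the $\psi_I$.
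\end{proof}

\section{Curves with a prescribed discriminant}

\begin{Lemma}\label{ind}
Let $K$ be a packet of an admissible system, $e=e(K)$ and $c\in\bC\setminus\{0\}$. There is a polynomial
\[
P=c\,x^{\ell(K)}y^{d_K}+(\hbox{terms of degree}\leq d_K-2)\ \in\ \bC((x^{1/e}))[y]
\]
whose critical points, repeated according to multiplicity, can be labelled $\eta_j$ $(j\in K)$ so that
\[
\sigma^e\eta_j=\eta_{\sigma^ej},\qquad O(\eta_i,\eta_j)=O(\gamma_i,\gamma_j),\qquad P(\eta_j)=\delta_j .
\]
\end{Lemma}

\begin{proof}
We use induction on $|K|$. If the $\gamma_j$ with $j\in K$ are all equal, then the $\delta_j$ have a common value $\delta$, which is fixed by $\sigma^e$. By Property \ref{sym} we may take $P=cx^{\ell(K)}y^{d_K}+\delta$.

Otherwise $K=J_B$ for a node $B$ of height $h$. We use the notation (\ref{data}) and write $d=d(B)$, $q=q(B)$ and $t=x^{1/(eN)}$. The automorphism $\tau$ acts on polynomials and power series through their coefficients. The letter $I$ denotes a block of $B$.

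\medskip

\noindent{\em Step 1: the complex polynomial.} By (A) we can write
\[
\delta_j=\mu+\kappa_Ix^q+\cdots\qquad(j\in I),
\]
where $\mu$ has exponents less than $q$ and does not depend on $I$. Applying $\tau$ and Property \ref{sym} we get $\tau\mu=\mu$ and $\kappa_{\tau I}=\zeta^d\kappa_I$. By (B), Lemma \ref{eqthom} provides $F$ and points $z_I$. These are all the critical points of $F$, because $\sum(d_I-1)=d-1$. Define $c_I$ as in Lemma \ref{glue}. The symmetry of $F$ gives $c_{\tau I}=\zeta^{d-d_I}c_I$.

\medskip

\noindent{\em Step 2: the local polynomials.} For one block $I$ in each $\tau$-orbit, the induction hypothesis gives a polynomial $P_I$ with leading coefficient $c_Ix^{\ell(I)}$ and critical points $\xi_j$ $(j\in I)$. Put $P_{\tau^kI}=\tau^kP_I$ and $\xi_{\tau^kj}=\tau^k\xi_j$. This is consistent, since the stabilizer of $I$ is generated by $\sigma^{e(I)}$. By (\ref{ell}) we have $\tau x^{\ell(I)}=\zeta^{d-d_I}x^{\ell(I)}$. Hence $P_I$ has leading coefficient $c_Ix^{\ell(I)}$ for every block $I$. Put
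\[
Q_I(w)=x^{-q}\bigl(P_I(x^hw)-\mu\bigr)\in\bC((t))[w].
\]
By (\ref{ell}) its leading coefficient is $c_I$. Its critical points $w_j=x^{-h}\xi_j$ have sum zero and differences of positive order, so they have positive order. Moreover $Q_I(w_j)=\kappa_I+\cdots$. Therefore $Q_I\in\bC[[t]][w]$ and $Q_I\equiv\kappa_I+c_Iw^{d_I}\pmod t$. By construction
\begin{equation}\label{Qsym}
Q_{\tau I}(w)=\zeta^d(\tau Q_I)(\zeta^{-1}w),\qquad w_{\tau j}=\zeta\,\tau w_j .
\end{equation}

\noindent{\em Step 3: gluing.} Take $G$ and $\phi_I$ from Lemma \ref{glue}, and omit $t$ from the notation. By (\ref{Qsym}) and the symmetry of $F$, the polynomial $\zeta^d(\tau G)(\zeta^{-1}z)$ and the series $\zeta(\tau\phi_I)(\zeta^{-1}w)$, assigned to the blocks $\tau I$, satisfy the same conditions. Uniqueness gives
\begin{equation}\label{Gsym}
G(z)=\zeta^d(\tau G)(\zeta^{-1}z),\qquad \phi_{\tau I}(w)=\zeta(\tau\phi_I)(\zeta^{-1}w).
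\end{equation}
Define
\[
P(y)=\mu+x^qG(x^{-h}y),\qquad \eta_j=x^h\phi_I(w_j)\quad(j\in I).
\]
By (\ref{Qsym}) and (\ref{Gsym}) we have $\tau P=P$ and $\tau\eta_j=\eta_{\tau j}$. The leading coefficient of $P$ is $cx^{q-dh}=cx^{\ell(K)}$, and $P$ has no term of degree $d-1$.

Since $G(\phi_I)=Q_I$ and $\partial\phi_I/\partial w$ is a unit, the $\eta_j$ are the critical points of $P$, with the right multiplicities, and $P(\eta_j)=P_I(\xi_j)=\delta_j$. If $i$ and $j$ lie in different blocks, then $O(\eta_i,\eta_j)=h=O(\gamma_i,\gamma_j)$, because the $z_I$ are distinct. If they lie in the same block, then $\eta_i-\eta_j$ is $\xi_i-\xi_j$ times a unit. So all the contacts are as required.
\end{proof}

\begin{Theorem}\label{main}
A system is realized by a power series if and only if it is admissible. In this case it is realized by a Weierstrass polynomial $f\in\bC[[x]][y]$ of degree $|J|+1$, which is convergent if the $\delta_j$ are convergent.
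\end{Theorem}

\begin{proof}
Admissibility involves the $\gamma_j$ only through their contacts, so it is necessary by Corollary \ref{nec}.

Conversely, apply Lemma \ref{ind} with $K=J$ and $c=1$. We get a monic polynomial $f\in\bC((x))[y]$ of degree $n=|J|+1$ with no term $y^{n-1}$. Its critical points have sum zero and positive contacts, hence positive order. Its critical values also have positive order. Thus $f\in\bC[[x]][y]$ and $f(0,y)=y^n$, and $f$ realizes the system.

Consider the Lyashko-Looijenga map, which sends $y^n+a_2y^{n-2}+\dots+a_n$ to the elementary symmetric functions of its critical values. It is weighted homogeneous and vanishes only at $y^n$, so it is finite. Hence the coefficients of $f$ are integral over the $\bC$-algebra generated by those of $\prod(v-\delta_j)$. The last assertion follows because $\bC\{x\}$ is algebraically closed in $\bC[[x]]$.
\end{proof}

\noindent Now let $f$ be reduced. A system is {\em compatible with} $f$ if:
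\begin{itemize}
\item[(K1)] every pseudo-ball $B$ containing a root of $f$ contains exactly $d(B)$ of them;
\item[(K2)] $\ord\delta_j=\ord f(x,\gamma_j)$ for all $j$.
\end{itemize}
These conditions involve only contacts and orders. They express what the classical decomposition theorems say, and by Lemma \ref{KL} the system of $f$ satisfies them.

Under (K1) no $\gamma_j$ is a root of $f$. Let $B_j$ be the smallest pseudo-ball containing $\gamma_j$ and a root of $f$. Then (K1) and (\ref{int}) give
\begin{equation}\label{qj}
\ord f(x,\gamma_j)=\sum_iO(\alpha_i,\gamma_j)=q(B_j).
\end{equation}

\begin{Theorem}\label{class}
Let an admissible system be compatible with a reduced series $f$, and let $\tilde f$ realize it. Then there is a bijection $\alpha\mapsto\tilde\alpha$ from the roots of $f$ to those of $\tilde f$ that commutes with $\sigma$, preserves contacts and satisfies $O(\tilde\alpha,\tilde\gamma_j)=O(\alpha,\gamma_j)$.

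Consequently the types of polars, and the discriminants, of the members of an equisingularity class are exactly those given by the admissible systems compatible with a member of the class.
\end{Theorem}

\begin{proof}
By (K1), (K2) and (\ref{qj}), a pseudo-ball $B$ containing $\gamma_j$ contains $d(B)$ roots of $f$ if $q(B)\leq\ord\delta_j$, and none otherwise. A pseudo-ball containing no $\gamma_j$ contains at most one root. By Lemma \ref{KL} the same two statements hold for $\tilde f$ and the $\tilde\gamma_j$.

Attach each root of $f$ to the smallest pseudo-ball $B$ containing it and some $\gamma_j$. The roots attached to $B$ have pairwise distinct leading coefficients, different from those of the blocks. Hence the contacts of the roots with each other and with the $\gamma_j$ depend only on the pseudo-balls to which they are attached. If $B$ contains roots, the number of those attached to it is $d(B)-\sum d_I$, where $I$ runs over the blocks on which $\ord\delta_j>q(B)$. The same number of roots of $\tilde f$ is attached to the corresponding pseudo-ball $\tilde B$.

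The data (\ref{data}) agree for $B$ and $\tilde B$. By Property \ref{sym}, $\tau$ acts on each of the two sets of attached roots with orbits of length $N$, apart from at most one fixed point. The sets have the same cardinality, so there is a bijection between them commuting with $\tau$. Choose it for one $B$ in each $\sigma$-orbit and extend it by $\sigma$. This proves the first assertion. The second follows from Theorem \ref{main}.
\end{proof}

\begin{Corollary}\label{top}
Every Weierstrass polynomial $\tilde D(u,v)$ of the same type as the discriminant $D$ of $(x,f)$ is the discriminant of a map $(x,\tilde f)$, where $\tilde f_y$ has the type of $f_y$. If $f$ is reduced and corresponding roots of $D$ and $\tilde D$ have the same order, then $\tilde f$ has the type of $f$.
\end{Corollary}

\begin{proof}
In the system of $f$, replace each $\delta_j$ by the corresponding root of $\tilde D$. Conditions (A) and (B) depend only on contacts, and (K2) only on orders. Apply Theorems \ref{main} and \ref{class}.
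\end{proof}

\begin{Remark}
At a node $\sum_I d_I>d(B)$, so (B) prevents all the $\kappa_I$ from being equal. Thus $q(B)=\min\{O(\delta_i,\delta_j):i,j\in J_B\}$. By (\ref{ell}), the heights of the nodes are then determined by the $\delta_j$ and the family of packets. Hence only finitely many types of polars have to be tested to decide whether a given curve is a discriminant.
\end{Remark}

\section{Discriminants in a general direction}

\noindent Let $f$ be reduced of multiplicity $n=\ord f(0,y)$, so that $\ord\gamma_j\geq1$. The map $(x-sy,f)$ is equivalent to $(x,f^s)$, where $f^s(x,y)=f(x+sy,y)$. Consider the Weierstrass polynomials over $\bC[[x,s]]$ that define its polar and its discriminant, and denote their roots by $\gamma_j(x,s)$ and $\delta_j(x,s)$. We say that $x$ is {\em general for} $f$ if both products
\[
\prod_{i\neq j}\bigl(\gamma_i(x,s)-\gamma_j(x,s)\bigr),\qquad\prod_{i\neq j}\bigl(\delta_i(x,s)-\delta_j(x,s)\bigr)
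\]
are powers of $x$ times units of $\bC[[x,s]]$. This is Zariski's criterion \cite{Za} for the two curves to be reduced and of constant type near $s=0$, that is, to have the types they have for a general linear form.

\begin{Theorem}\label{direction}
The coordinate $x$ is general for $f$ if and only if the system of $f$ satisfies
\begin{itemize}
\item[{\rm (G)}] $\delta_i\neq\delta_j$ and $O(\delta_i,\delta_j)\leq\ord\delta_j+O(\gamma_i,\gamma_j)-1$ for all $i\neq j$.
\end{itemize}
Hence the general polars and the general Cerf diagrams of the members of a class are obtained by adding {\rm (G)} to the conditions of Theorem \ref{class}.
\end{Theorem}

\begin{proof}
We have $\partial_sf^s=y\,\partial_xf^s$. Suppose that the $\gamma_j$ are distinct. Differentiating $\delta_j=f^s(x,\gamma_j)$ and $f^s_y(x,\gamma_j)=0$ with respect to $x$ and $s$ we obtain
\begin{equation}\label{flow}
\partial_s\delta_j=\gamma_j\,\partial_x\delta_j,\qquad
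\partial_s\gamma_j=\gamma_j\,\partial_x\gamma_j-\rho_j,\qquad\hbox{where }\rho_j=\frac{\partial_x\delta_j}{f^s_{yy}(x,\gamma_j)} .
\end{equation}
Subtracting,
\begin{align}
\partial_s(\delta_i-\delta_j)&=\gamma_i\,\partial_x(\delta_i-\delta_j)+(\gamma_i-\gamma_j)\,\partial_x\delta_j,\label{dd}\\
\partial_s(\gamma_i-\gamma_j)&=\gamma_i\,\partial_x(\gamma_i-\gamma_j)+(\gamma_i-\gamma_j)\,\partial_x\gamma_j-\rho_i+\rho_j .\label{dg}
\end{align}

Suppose that $x$ is general. By the Abhyankar-Jung theorem, the $\gamma_j$ and $\delta_j$ lie in $R=\bC[[x^{1/M},s]]$ for some $M$. Each difference $\delta_i-\delta_j$ is a power of $x^{1/M}$ times a unit, so it divides its derivative with respect to $s$. At $s=0$, equation (\ref{dd}) shows that $(\gamma_i-\gamma_j)\partial_x\delta_j$ has order at least $O(\delta_i,\delta_j)$. This is (G).

Conversely, suppose that (G) holds. For $n=2$ there is nothing to prove, so let $n>2$. We first work at $s=0$. Fix $j$ and let $B$ be the node of height $h=\max_{i\neq j}O(\gamma_i,\gamma_j)$ containing $\gamma_j$. Then $q(B)=2h+\ord f_{yy}(x,\gamma_j)$. Conditions (A) and (G) give $q(B)\leq\ord\delta_j+h-1$. Therefore
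\begin{equation}\label{rho}
\ord\rho_j\geq\max_{i\neq j}O(\gamma_i,\gamma_j)\geq1\qquad\hbox{at }s=0 .
\end{equation}

The roots $\gamma_j(x,0)$ are simple. By Hensel's lemma, the $\gamma_j(x,s)$ and $\delta_j(x,s)$ lie in $\bC((x^{1/M}))[[s]]$ for some $M$. We claim that for every $k\geq1$ the following holds modulo $s^k$: each $\gamma_j$ lies in $xR$, and each of $\delta_j$, $\delta_i-\delta_j$, $\gamma_i-\gamma_j$ equals its value at $s=0$ times a unit of $R$.

The claim is clear for $k=1$. Assume it for $k$. Then, modulo $s^k$, the series $f^s_{yy}(x,\gamma_j)=\hbox{unit}\cdot\prod_{i\neq j}(\gamma_j-\gamma_i)$ also equals its value at $s=0$ times a unit. By (G) and (\ref{rho}), equations (\ref{flow})--(\ref{dg}) show that, modulo $s^k$, we have $\partial_s\gamma_j\in xR$, and that the $s$-derivatives of $\delta_j$, $\delta_i-\delta_j$, $\gamma_i-\gamma_j$ are multiples in $R$ of the values of these series at $s=0$. Integrating in $s$ gives the claim for $k+1$. The claim for all $k$ shows that $x$ is general.
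\end{proof}

\begin{Example}
Take the class of $y^4-x^{15}$ and the series $\gamma_j=0,x^4,-x^4$. There is one node, with $d=4$ and $q=16$. Condition {\rm (K2)} says that $\ord\delta_j=15$. Conditions {\rm (A)} and {\rm (B)} say that the three contacts of the $\delta_j$ are $16,16,r$, where $r\in\{16,17,\dots,\infty\}$. So every such $r$ occurs with this one type of polar. In a general direction exactly the values $r=16,17,18$ occur.
\end{Example}

\begin{Example}
Let $(\delta_1,\delta_2,\delta_3)=(x^4,x^{10},-x^{10})$. Both choices $(\gamma_j)=(0,x,-x)$ and $(\gamma_j)=(x,0,x^3)$ give admissible systems satisfying {\rm (G)}. The first is realized by two mutually transverse pairs of smooth branches, each pair having contact $4$. The second is realized by three smooth branches with contacts $3$ and a fourth one transverse to them. Thus two curves that are not equisingular can have the very same Cerf diagram in a general direction.
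\end{Example}

\section{The discriminant of a general curve}

\noindent Let $f$ be reduced, with roots $\alpha_i$. The members of its class are the series $U\prod(y-\tilde\alpha_i)$, where $U$ is a unit and the $\tilde\alpha_i$ have the same contacts as the $\alpha_i$ and are permuted by $\sigma$ in the same way. The coefficients of $U$ and of the $\tilde\alpha_i$ range over the complement of finitely many hyperplanes in a vector space. A property holds for the {\em general member} if it holds outside the zeros of a polynomial in these coefficients that does not vanish on the whole class.

\medskip

\noindent For a root $\gamma_j$ of the polar, let $m_j$ be its index, $q_j=q(B_j)=\ord\delta_j$, and $I_j$ the block of $B_j$ containing $j$. We say that $i$ and $j$ are {\em linked} if $I_i=\sigma^sI_j$ for some integer $s$ with $sq_j\in\bZ$.

\medskip

\noindent By Lemma \ref{KL}, the pseudo-balls $B_j$ are those $B$ for which $F_B$ has at least two distinct roots. With the notation (\ref{data}), we call such a $B$ {\em special} if $N>1$ and $F_B(0)\neq0$. This depends only on the class, since for $N>1$ the number of distinct roots of $F_B$ is congruent modulo $N$ to $0$ if $F_B(0)\neq 0$, and to $1$ otherwise.

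\medskip

\noindent For a special $B$ write $eh=p/N$. The {\em polygon of} $B$ is the union of the compact edges of the convex hull of
\[
\{(k,l)\in\bZ^2\setminus\{0\}:\ k\geq0,\ pk+Nl\geq0\}.
\]
It joins $(0,1)$ to $(N,-p)$. Two consecutive lattice points on it span with the origin a triangle containing no other lattice point. So each edge lies on a line $ak+bl=1$, with integers $a,b$ such that $b\geq1$ and $a/b>p/N$. The first edge has $b=1$ and $a=\lceil p/N\rceil$. The others have $b>1$ and $a/b<\lceil p/N\rceil$. The {\em width} of an edge is the length of the projection to the $k$-axis of its part in $k\geq1$. The widths add up to $N-1$, and each is divisible by the corresponding $b$.

\begin{Theorem}\label{generic}
The general member of a class of reduced curves has the following properties.
\begin{enumerate}
\item Each block $I_j$ has one element and $m_j=eN$, where $e$ and $N$ refer to $B_j$, with one exception for each special $B$. The exception is the block with leading coefficient zero, which has $N-1$ elements. For each edge $ak+bl=1$ of width $L$, it contains $L$ roots $\lambda_B+cx^{a/(eb)}+\cdots$ of index $eb$. Their coefficients $c$ are distinct, and nonzero if $b>1$.
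\item For $i\neq j$,
\begin{equation}\label{formula}
O(\delta_i,\delta_j)=
\begin{cases}
q_j+\min\{1/m_i,1/m_j\}&\hbox{if $i$ and $j$ are linked},\\
\min\{q_i,q_j\}&\hbox{otherwise}.
\end{cases}
\end{equation}
\item If $x=0$ is transverse to the curves of the class, then $x$ is general.
\end{enumerate}
\end{Theorem}

\begin{proof}
We show that 1 and 2 amount to the non-vanishing of a polynomial, and then we construct one member satisfying them.

\medskip

\noindent{\em Step 1: openness.} By Lemma \ref{KL}, the sizes of the blocks $I_j$ of $B$ are the multiplicities of those roots of $F_B'$ that are not roots of $F_B$. If $B$ is special, then $F_B\in\bC[z^N]$, so $z^{N-1}$ divides $F_B'$. Hence the sizes are those stated in 1 exactly when certain discriminants and coefficients do not vanish.

If $B$ is special, then $q(B)=\ord f(x,\lambda_B)\in\frac1e\bZ$, and (\ref{exp}) gives
\[
f(x,\lambda_B+y)=x^{q(B)}\sum_{pk+Nl\geq0}c_{k,l}\,x^{l/e}y^k .
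\]
Apply the Newton polygon method to the $y$-derivative of this series. It shows that the rest of 1 is equivalent to the non-vanishing of the $c_{k,l}$ at the ends of the edges with $b>1$, and of the discriminants of the edge polynomials of the derivative.

Among the members satisfying 1, the numbers $q_j$, $m_j$ and the linking relation are constant up to relabelling. If $i$ and $j$ are linked, then $\delta_i$ and $\delta_j$ have the same initial term by (\ref{exp}). Since $\delta_j\in\bC[[x^{1/m_j}]]$, the left side of (\ref{formula}) is always at least the right side. So 2 is equivalent to the non-vanishing of one coefficient of $\prod_{i\neq j}(\delta_i-\delta_j)$. Up to a power of $U(0,0)$, this coefficient is a polynomial in the parameters.

\medskip

\noindent{\em Step 2: a compatible system.} Take any member $f$. For one $B$ in each $\sigma$-orbit of pseudo-balls such that $F_B$ has $r\geq2$ distinct roots, we choose a $\tau$-invariant set of $r-1$ series as follows. If $B$ is special, we take $N-1$ series $\lambda_B+cx^{a/(eb)}$ as in 1, with $c\neq0$. In all cases, the number of series that remain to be chosen is divisible by $N$. We take them of the form $\lambda_B+cx^h$, with distinct $c\neq0$ such that $F_B(c)\neq0$.

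Let $\gamma_j$ be these series and their conjugates. In a pseudo-ball containing $m\geq1$ roots of $f$, the numbers $r-1$ add up to $m-1$. Hence (K1) holds. By (\ref{ell}) and Property \ref{sym}, $e(I_j)q_j\in\bZ$. So we can choose
\begin{equation}\label{model}
\delta_j=x^{q_j}\bigl(c_j+c_j'x^{1/m_j}\bigr),
\end{equation}
where $c_j$ depends only on $I_j$, $\sigma\delta_j=\delta_{\sigma j}$, and the constants are otherwise general. Then (K2) holds. Two of these series have the same initial term exactly when their indices are linked. In that case their second terms differ, even if $i=\sigma^sj$, because then $m_j$ does not divide $s$. Thus (\ref{formula}) holds.

\medskip

\noindent{\em Step 3: admissibility.} Let $B$ be a node containing a root of $f$, and put $d=d(B)$. Then $q_j\geq q(B)$ for $j\in J_B$, which gives (A). The blocks with a given $\kappa_I=\kappa$ form a family of one of three kinds.
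\begin{itemize}
\item $\kappa=0$. Each of these blocks shares its leading coefficient with $d_I$ roots of $f$, so $\sum d_I\leq d$.
\item The exceptional block alone. Then $d_I=N\leq d$.
\item A family of $g=\gcd(N,d)$ linked blocks with one element. Then $d\geq r>N\geq g$ and $g$ divides $d$, so $\sum d_I=2g\leq d$.
\end{itemize}
This proves (B).

Now let $B'$ be a node containing no root of $f$. It is the pseudo-ball of height $a/(eb)$ around $\lambda_B$, for a special $B$ and an edge $ak+bl=1$. For $s\geq h$ let $\omega(s)$ be the minimum of $ks+l/e$ on the part $k\geq1$ of the polygon. Then $\omega(h)=0$ and $\omega(a/(eb))=1/(eb)$. Away from the corners of $\omega$, the derivative $\omega'(s)$ is one more than the number of $\gamma_j$ with $O(\gamma_j,\lambda_B)\geq s$. By (\ref{int}),
\[
q(B')=q(B)+\frac1{eb}.
\]
Since $\omega$ increases, edges with larger $a/b$ have smaller $b$. By (\ref{formula}), $O(\delta_i,\delta_j)\geq q(B')$ for $i,j\in J_{B'}$. For $i\neq j$ the inequality is strict only if both roots come from edges with larger $a/b$, and then they lie in the same block of $B'$. So (A) holds and the $\kappa_I$ are distinct, which gives (B).

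\medskip

\noindent{\em Step 4: conclusion.} By Theorems \ref{main} and \ref{class}, the system is realized by a member $\tilde f$ of the class. It satisfies 2, and its blocks and indices are as in 1.

It remains to check the form of the roots $\tilde\gamma_j$ in an exceptional block. This block is fixed by $\tau$, so its leading coefficient is zero. Hence the exponents of $\tilde\gamma_j-\lambda_{\tilde B}$ that lie in $\frac1e\bZ$ are at least $\lceil p/N\rceil/e$. If $b=1$ there are no other exponents. If $b>1$, the first exponent outside $\frac1e\bZ$ is $O(\tilde\gamma_j,\tau\tilde\gamma_j)=a/(eb)<\lceil p/N\rceil/e$. The coefficients $c$ are distinct because contacts are preserved. So $\tilde f$ satisfies 1.

For 3 we verify (G). It is clear for unlinked indices, since $O(\gamma_i,\gamma_j)\geq1$. If $i$ and $j$ are linked, then $\gamma_i$ and $\gamma_j$ have the same coefficient of $x$. So $O(\gamma_i,\gamma_j)$ exceeds $1$, and it lies in $\frac1{m_i}\bZ$ or in $\frac1{m_j}\bZ$. Hence $O(\gamma_i,\gamma_j)-1\geq\min\{1/m_i,1/m_j\}$.
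\end{proof}

\noindent The first part of Theorem \ref{generic} is, in the language of Puiseux series, Casas-Alvero's description of the polar of a general curve (see \cite{C1,HHI}). The description of the discriminant is the new part. For branches it takes the following form.

\begin{Corollary}
Consider the branches of characteristic $(\beta_0,\dots,\beta_g)$, with semigroup generators $\bar\beta_0,\dots,\bar\beta_g$, and put $e_i=\gcd(\beta_0,\dots,\beta_i)$. For each $1\leq i\leq g$ and each edge $ak+bl=1$, of width $L$, of the polygon with $p/N=\beta_i/e_{i-1}$, take $L/b$ branches
\[
u=t^{\,b\beta_0/e_{i-1}},\qquad v=t^{\,b\bar\beta_i}(c_i+c't).
\]
Here $c_i$ depends only on $i$, $c'$ depends on the branch, and the constants are general. The union of these branches has the type of the discriminant of the general member of the class.
\end{Corollary}

\begin{proof}
By \cite[Property 4.1]{GG2}, the pseudo-balls $B_j$ form one orbit for each height $\beta_i/\beta_0$. They are special, with $e=\beta_0/e_{i-1}$ and $N=e_{i-1}/e_i$. By \cite{Me}, $q_j=\bar\beta_i/e$. Now use (\ref{model}).
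\end{proof}

\begin{Example}
Consider the characteristic $(24,32,62,137)$ of \cite[Example 4.2]{GG2}. The semigroup generators are $24,32,126,579$, and the fractions $p/N$ are $4/3$, $31/4$ and $137/2$. Each polygon has one edge of positive width, with $(b,L)=(2,2)$, $(1,3)$ and $(1,1)$ respectively. So the discriminant of the general member has five branches. One has characteristic $(2,65)$, three have characteristic $(3,127)$ and mutual contact $127/3$, and one has characteristic $(12,579,580)$.
\end{Example}

\begin{thebibliography}{BGPS}

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, {\em Lifting harmonic morphisms II: tropical curves and metrized complexes}, arXiv:1404.3390.

\bibitem[BGPS]{BGPS} A. Bodin, E. R. Garc\'{\i}a Barroso, P. Popescu-Pampu, M.-\c S. Sorea, {\em Combinatorial study of morsifications of real univariate singularities}, arXiv:2306.04601.

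\bibitem[C1]{C1} E. Casas-Alvero, {\em Infinitely near imposed singularities and singularities of polar curves}, Math. Ann. 287 (1990), 429--454.

\bibitem[C2]{C2} E. Casas-Alvero, {\em Higher order polar germs}, J. Algebra 240 (2001), 326--337.

\bibitem[DM]{DM} L. DeMarco, C. McMullen, {\em Trees and the dynamics of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 337--383.

\bibitem[EKS]{EKS} A. Edmonds, R. Kulkarni, R. Stong, {\em Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

\bibitem[Eg]{Eg} H. Eggers, {\em Polarinvarianten und die Topologie von Kurvensingularit\"aten}, Bonner Math. Schriften 147 (1982).

\bibitem[GG1]{GG1} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, {\em Characterization of jacobian Newton polygons of plane branches and new criteria of irreducibility}, Ann. Inst. Fourier 60 (2010), 683--709.

\bibitem[GG2]{GG2} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, {\em Decompositions of the higher order polars of plane branches}, arXiv:1602.01143.

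\bibitem[GGL]{GGL} E. R. Garc\'{\i}a Barroso, J. Gwo\'zdziewicz, A. Lenarcik, {\em Non-degeneracy of the discriminant}, arXiv:1211.2462.

\bibitem[GH]{GH} E. R. Garc\'{\i}a Barroso, M. F. Hern\'andez Iglesias, {\em Topological type of discriminants of some special families}, arXiv:1912.05837.

\bibitem[HHI]{HHI} A. Hefez, M. E. Hernandes, M. F. Hern\'andez Iglesias, {\em On the factorization of the polar of a plane branch}, arXiv:1704.01428.

\bibitem[KL]{KL} T.-C. Kuo, Y.-C. Lu, {\em On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem[Me]{Me} M. Merle, {\em Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103--111.

\bibitem[Ph]{Ph} F. Pham, {\em D\'eformations \'equisinguli\`eres des id\'eaux jacobiens de courbes planes}, Lecture Notes in Math. 209, Springer, 1971, 218--233.

\bibitem[Te]{Te} B. Teissier, {\em Vari\'et\'es polaires I}, Invent. Math. 40 (1977), 267--292.

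\bibitem[Th]{Th} R. Thom, {\em L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology 3 (1965), suppl. 2, 297--307.

\bibitem[Wa]{Wa} C. T. C. Wall, {\em Singular Points of Plane Curves}, Cambridge University Press, 2004.

\bibitem[Za]{Za} O. Zariski, {\em Studies in equisingularity I}, Amer. J. Math. 87 (1965), 507--536.

\end{thebibliography}
\end{document}
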